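\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\noindent{\it Proof. --- }}{\hfill\rule{1.3mm}{2mm}\par\medskip}

\title{Diffusions whose eigenvectors span an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider symmetric diffusion operators on closed manifolds for which every product of two eigenvectors is a finite sum of eigenvectors. We prove, in every dimension, that the manifold and the operator are then real algebraic and that the eigenvectors are polynomials. For the Laplace operator of a surface, we prove that this property holds exactly when the curvature is constant and non negative. We assume no degree, no finite generation and no bound on the length of the sums.
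\end{abstract}

\section{Introduction}

Most known diffusion operators with polynomial eigenvectors derive from a few very symmetric ones. Bakry and Bressaud~\cite{BB} obtain their plane models by letting the Laplace operator of the round sphere act on the invariants of a finite subgroup of $O(3)$, and flat tori may be used in the same way. This works because, on those surfaces, the finite sums of eigenvectors form an algebra. We ask from which other manifolds one could have started.

The existing classifications take as given both an algebra of polynomials and a degree preserved by the operator. Plane models were classified by Bakry, Orevkov and Zani~\cite{BOZ} for the usual degree, and for weighted degrees by Orevkov~\cite{Or}, who considers the problem unlikely to be solvable without some such condition. Soukhanov~\cite{So} explained why the curvature of a plane model is constant when its boundary has maximal degree.

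The intrinsic question, namely for which closed Riemannian manifolds the eigenvectors span an algebra, was raised by Lin, Mendes and Radeschi~\cite[Question 3]{LMR}. The property holds on homogeneous spaces and their finite quotients, and it fails on hyperbolic surfaces (see~\cite{LMR,Re}). Greilhuber and Speciel~\cite{GS}, extending~\cite{SS}, showed that a uniform bound on the number of terms characterizes flat manifolds. They also found metrics on $\mathbb S^7$ which have the property and are not locally homogeneous. They ask whether the algebra is always finitely generated, and whether a surface with this property has constant non negative curvature~\cite[Open problems 1 and 2]{GS}.

We answer the second question affirmatively (Theorem~\ref{B}). Thus the round sphere, the flat tori and their quotients are the only closed surfaces from which the construction above can start. In every dimension we prove the birational form of the first (Theorem~\ref{A}): the eigenvectors are polynomials on an algebraic variety of the same dimension as the manifold, and they generate its function field.

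\section{Products of eigenvectors and diffusion operators}

We use the vocabulary of~\cite{BGL}. Let $M$ be a closed connected smooth manifold of dimension $d$, and let
$$Lf=\sum_{ij}g^{ij}\partial^2_{ij}f+\sum_ib^i\partial_if$$
be an operator with smooth coefficients and $(g^{ij})$ positive definite. We assume that $L$ is symmetric for a probability measure with smooth positive density. Its carr\'e du champ is
$$\Gamma(f,h)=\tfrac12\big(L(fh)-fLh-hLf\big)=\sum_{ij}g^{ij}\partial_if\,\partial_jh.$$
Let $\A$ be the space of finite sums of eigenvectors of $L$. It is dense in $C^\infty(M)$. For $f\in\A$, the functions $L^kf$ span a finite dimensional space, which contains the spectral components of $f$.

\begin{definition}
The operator $L$ has finite products when $\A$ is an algebra.
\end{definition}

\begin{theorem}\label{A}
Assume that $L$ has finite products. Then $\A$ is an integral domain, and its field of fractions $K$ is finitely generated, of transcendence degree $d$. There is a smooth affine real variety $Y$ with function field $K$ such that
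\begin{enumerate}
\item $M$ is a connected component of $Y(\R)$;
\item $L$ preserves the polynomial functions on $Y$;
\item every eigenvector of $L$ is such a function.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
The Laplace operator of a closed connected smooth Riemannian surface has finite products if and only if the curvature is constant and non negative.
\end{theorem}

\begin{remark}
The ``if'' part is classical: $\A$ consists of the polynomials on a round sphere and of the trigonometric polynomials on a flat torus, and the property passes to finite quotients.
\end{remark}

\begin{remark}
Theorem~\ref{B} is specific to Laplace operators. On $\mathbb S^2$, with longitude $\theta$, the operator $\Delta+c\,\partial_\theta^2$ has finite products, and its metric has non constant curvature for $c>0$.
\end{remark}

Theorem~\ref{A} is proved in Section~\ref{s3}, and Theorem~\ref{B} in Sections~\ref{s4} to~\ref{s6}. From now on $L$ has finite products, so that $\Gamma(\A,\A)\subset\A$. By density and compactness, there is a finite dimensional $L$-stable space $V\subset\A$ which contains $1$, embeds $M$, and provides around each point coordinates $x_i\in V$ for which $g^{ij}=\Gamma(x_i,x_j)$ and $b^i=Lx_i$ belong to $V$. We fix a basis of $V$ made of eigenvectors.

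\begin{lemma}\label{basic}~
\begin{enumerate}
\item The elements of $\A$ are analytic in these coordinates. Hence $\A$ is a domain.
\item $\A$ is the smallest $L$-stable algebra containing $V$.
\item The only non zero $L$-stable ideal of $\A\otimes\C$ is the whole algebra.
\end{enumerate}
\end{lemma}

\begin{pf}
The basis of $V$ solves an elliptic system whose coefficients $g^{ij},b^i$ are linear functions of the unknowns. Smooth solutions of analytic elliptic systems are analytic~\cite{Mo}. So $L$ has analytic coefficients, and all its eigenvectors are analytic.

For item 2 we argue as in~\cite{LMR}. An $L$-stable subalgebra containing $V$ is dense, and it is the sum of its intersections with the eigenspaces. It therefore contains each eigenspace. Finally, a stable ideal containing $f\ne0$ contains the constant component of $f\bar f$, which is positive.
\end{pf}

\section{Constructing the algebraic variety}\label{s3}

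Fix $p\in M$ and coordinates $x_i$ as above, vanishing at $p$. The $\partial_i=\sum_jg_{ij}\Gamma(x_j,\cdot)$ are commuting derivations of $K$. We call \emph{jets} the functions $\partial^\alpha u$, with $u$ in the basis of $V$, and we write $\mathcal R$ for the algebra they generate. By Lemma~\ref{basic},
\begin{equation}\label{jets}
\A\subset\mathcal R\subset\A[1/\det(g^{ij})].
\end{equation}
Let $\mathcal P_k$ be the set of functions which can be written as polynomials in the jets of order at most $k$, of degree at most one in those of order $k$. Set
$$Q_k=\sum_u\ \sum g^{i_1j_1}\cdots g^{i_kj_k}\,(\partial_{i_1}\cdots\partial_{i_k}u)(\partial_{j_1}\cdots\partial_{j_k}u).$$
This is a positive definite quadratic form in the jets of order $k$. Our starting point is an iterated Bochner formula.

\begin{lemma}\label{bochner}
There is $k_0\ge1$ such that $Q_k\in\mathcal P_k$ for all $k\ge k_0$.
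\end{lemma}

\begin{pf}
For $|\alpha|\le k$ we have $L\partial^\alpha u=\partial^\alpha Lu+[L,\partial^\alpha]u\in\mathcal P_{k+1}$. Apply $L$ to a monomial in the jets of order at most $k$, where $k\geq1$. Two factors of order $k+1$ can then arise only from $\Gamma$ applied to two factors of order $k$. Hence $L\mathcal P_k\subset\mathcal P_{k+1}$ and $LQ_k\in2Q_{k+1}+\mathcal P_{k+1}$. With $f=\sum_uu^2$, this gives $L^kf\in2^kQ_k+\mathcal P_k$. Since $f\in\A$, for large $k$ the function $L^kf$ is a combination of the $L^jf$ with $j<k$, and these lie in $\mathcal P_k$.
\end{pf}

We write $d_K:K\to\Omega_K$ for the universal derivation of $K$ over $\R$.

\begin{lemma}
The field $K$ is finitely generated.
\end{lemma}

\begin{pf}
Let $K_n$ be the field generated by the jets of order at most $n$, so that $K=\bigcup K_n$. Let $\Omega_n$ be the $K$-span of $d_KK_n$. The dimension of $G_n=\Omega_n/\Omega_{n-1}$ is the transcendence degree of $K_n$ over $K_{n-1}$. The $\partial_i$ act on $\Omega_K$ and make $\bigoplus G_n$ a graded quotient of $K[\xi_1,\dots,\xi_d]\otimes V$. In degree $n$, the kernel $I_n$ is spanned by the symbols
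$$\sum_{u,\,|\alpha|=n}\frac{\partial P}{\partial(\partial^\alpha u)}\ \xi^\alpha\otimes u$$
of the polynomial relations $P=0$ between the jets of order at most $n$. By Hilbert's basis theorem, $I_{n+1}=\sum_i\xi_iI_n$ for large $n$.

For such $n$, differentiate all these relations once. We get affine equations for the jets of order $n+1$, with coefficients in $K_n$, and they define an affine space of dimension $\dim G_{n+1}$. The actual jets form a point of this space with transcendence degree $\dim G_{n+1}$, that is, a generic point. So the identity given by Lemma~\ref{bochner} holds on the whole space, and the quadratic form $Q_{n+1}$ vanishes on its direction. By positivity the space is a point. Thus $K_{n+1}=K_n$ for all large $n$.
\end{pf}

Let $d+r$ be the transcendence degree of $K$. Let $\cO$ and $\mathcal M$ be the sheaves of real analytic and of meromorphic functions on $M$. Let $\Omega\subset\Omega_K\otimes_K\mathcal M$ be the $\cO$-module generated by $d_K\A$. The map $d_Kf\mapsto df$ sends $\Omega$ onto the sheaf of analytic $1$-forms. Its kernel $\N$ is generated near $p$ by the elements
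$$\delta f=d_Kf-\sum_i\partial_if\ d_Kx_i,$$
where $f$ runs through $\A$ or, by~\eqref{jets}, through $\mathcal R$. Here $\delta$ is the universal derivation of $K$ over $\R(x)$. The $\partial_i$ act on $\N$, commute with each other, and satisfy $\partial_i\delta f=\delta\partial_if$.

\begin{lemma}
The sheaf $\N$ is a vector bundle of rank $r$ on the whole of $M$.
\end{lemma}

\begin{pf}
Let $v$ be the order of vanishing at $p$, a valuation on $\mathcal M_p\supset K$. Choose a transcendence basis $t_1,\dots,t_r$ of $K$ over $\R(x)$, so that $\delta f=\sum_j\partial_{t_j}f\ \delta t_j$. We first show that the numbers $v(\partial_{t_j}f)$, $f\in\mathcal R$, are bounded below.

Take generators of $K$ including the basis of $V$, and invert a common denominator of their images under the $\partial_i$ and the $\partial_{t_j}$. This gives a finitely generated algebra which contains $\mathcal R$ and is stable under the $\partial_{t_j}$. Hence $v(\partial_t^\alpha f)\ge-c_f-c|\alpha|$ for $f\in\mathcal R$, with $c$ independent of $f$. For $N>c$, the formula
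$$w(f)=\min_\alpha\big(v(\partial_t^\alpha f)+N|\alpha|\big)$$
defines a valuation on $\mathcal R$. It is the Gauss valuation of the Taylor series $\sum\partial_t^\alpha f\,\tau^\alpha/\alpha!$, and its initial forms belong to $\R(x)[\tau]$.

Fix $N$ so large that $w(f-f(p))>0$ for the finitely many jets $f$ of order less than $k_0$. Let $k\ge k_0$. Suppose that $w\ge0$ on the jets of order less than $k$, and that its minimum on those of order $k$ is $-s<0$. The matrix $(g^{ij}(p))$ is positive definite and the initial forms are real, so $w(Q_k)=-2s$. But $w\ge-s$ on $\mathcal P_k$, which contradicts Lemma~\ref{bochner}. Therefore $w\ge0$ on $\mathcal R$, and $v(\partial_{t_j}f)\ge-N$.

It follows that $\N_p$ spans a free module of rank $r$ over the valuation ring of $v$. Choose a basis $\sigma=(\sigma_1,\dots,\sigma_r)$ of this module inside $\N_p$. Then $\partial_i\sigma=\Theta_i\sigma$, for matrices with $v(\Theta_i)\ge0$. We work in the completion for $v$, whose elements are series of homogeneous rational functions of $x$. Degree by degree, we find a matrix $\Psi=\mathrm{Id}+\Psi_1+\Psi_2+\cdots$ such that the matrices $Z_i=\partial_i\Psi-\Theta_i\Psi$ satisfy $\sum x_iZ_i=0$. Since the $\partial_i$ commute on $\N$, we get
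$$\sum_jx_j(\partial_j-\Theta_j)Z_i=-Z_i.$$
As $v(Z_i)\ge0$, the term of lowest degree shows that $Z_i=0$.

Let $a\sigma\in\N_p$, where $a$ is a row vector. Under the correspondence $a\sigma\mapsto a\Psi$, the action of $\partial_i$ on $\N_p$ becomes ordinary differentiation. So all the derivatives of $a\Psi$ have $v\ge0$. Its homogeneous component of degree $n$ is then killed by all derivatives of order $n+1$, and is a polynomial. Thus $a\Psi$ has entries in $\R[[x]]$. In particular $\Psi\in GL_r(\R[[x]])$, and $a$ has entries in $\R[[x]]\cap\mathcal M_p=\cO_p$.

So $\sigma$ is a basis of $\N_p$. Near $p$, the free sheaf that it generates is stable under the $\partial_i$ and contains $\delta V$. It is therefore equal to $\N$.
\end{pf}

\begin{pf}(Of Theorem~\ref{A}.)
Choose $y=(y_1,\dots,y_n)$ in $\A$, including a basis of $V$, such that the $y_a$ generate $K$ and the $d_Ky_a$ generate the bundle $\Omega$. Choose a smooth projection $\Omega\to\N$, and let $\tilde\delta f$ be the image of $d_Kf$. We claim that
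\begin{equation}\label{dense}
\text{the pairs }(f,\tilde\delta f),\ f\in\A,\text{ are dense in }C^\infty(M)\oplus C^\infty(M,\N).
\end{equation}
Indeed, polynomials are dense in $C^\infty(\R^n)$, so the closure contains $(F(y),\sum_a\partial_aF(y)\,\tilde\delta y_a)$ for every smooth $F$. The restriction of $F$ to $y(M)$ is arbitrary. Without changing it, we may add to $dF$ any section of the conormal bundle of $y(M)$, and this bundle maps onto $\N$.

In a chart we have
$$\delta Lf=\Big(\sum g^{ij}\partial^2_{ij}+\sum b^i\partial_i\Big)\delta f+\sum\partial^2_{ij}f\ \delta g^{ij}+\sum\partial_if\ \delta b^i,$$
and $\tilde\delta f=\delta f+\sum\partial_if\,\tilde\delta x_i$. Hence $\tilde\delta Lf=L'\tilde\delta f+Pf$, where $L'$ and $P$ are differential operators with smooth coefficients, and $L'$ acts on $\N$ with the scalar principal symbol of $L$. By~\eqref{dense}, these operators do not depend on the chart.

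Suppose that $r>0$. The heat operators of $L'$ are of trace class, with non zero trace for small times. By Lidskii's theorem $L'$ has an eigenvalue, so its transpose has a smooth complex eigenvector $\psi\neq0$, with eigenvalue $z$ say. If $L\phi=\lambda\phi$, then
$$(\lambda-z)\langle\tilde\delta\phi,\psi\rangle=\langle\phi,{}^tP\psi\rangle .$$
Since $|\lambda-z|\ge1$ for all but finitely many eigenvalues, the linear form $f\mapsto\langle\tilde\delta f,\psi\rangle$ is bounded on $\A$ for the $L^2$ norm of $f$. This contradicts~\eqref{dense}. So $r=0$.

The Zariski closure of $y(M)$ thus has dimension $d$, and at each point of $M$ the complexification of $M$ is one of its smooth branches. So $M$ lifts to the normalization, as a component of the real locus made of smooth points. The coefficients of $L$ are rational, and regular along $M$. The singular locus and the poles of these coefficients form an algebraic set disjoint from $M$. We obtain $Y$ by inverting the sum of the squares of its real equations. The polynomial functions on $Y$ form an $L$-stable algebra containing $V$, hence containing $\A$.
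\end{pf}

\section{Leading terms}\label{s4}

From now on $d=2$ and $L$ is the Laplace operator. We complexify $\A$ and $K$. As in Soukhanov's work~\cite{So}, the curvature $\kappa$ is a rational function, and we want to exclude its poles. Having no degree at our disposal, we look at the leading terms of $L$ along curves, as is done for locally nilpotent derivations~\cite{Ren}.

Let $M'$ be $M$ if it is orientable, and its orientation cover otherwise. The area form $\omega$ is rational over $K'=K(\sqrt{\det(g^{ij})})$, an extension of degree at most $2$ which is unramified along $M$. By Theorem~\ref{A}, there is a smooth projective surface $X$, defined over $\R$, with function field $K'$, such that $M'$ is a component of its real locus. On $X$ we have
$$\Gamma(f,f)=(\xi_+f)(\xi_-f)$$
for two rational vector fields $\xi_\pm$. They define two foliations $\F_\pm$. Near $M'$ these are spanned by $\partial_z$ and $\partial_{\bar z}$, where $z$ is a conformal coordinate.

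Choose a real divisor $D$, disjoint from $M'$, outside which $\Gamma$ is regular and non degenerate and all the elements of $\A$ are regular. By Seidenberg's theorem (see~\cite{Br}), after blowing up points of $D$ together with their conjugates, we may assume the following.
\begin{itemize}
\item $D$ has simple normal crossings. We call its double points \emph{corners}.
\item The singular points of $\F_\pm$ are reduced: the two eigenvalues are not both zero, and their ratio is not a positive rational number.
\item For each of the two foliations, the non invariant components of $D$ are disjoint from each other and everywhere transverse to it.
\end{itemize}
These properties persist under further blow-ups.

\paragraph{Along a curve.}
An irreducible curve $E$ is \emph{infinite} if some element of $\A$ has a pole along it, and \emph{finite} otherwise. Let $(t,u)$ be rational functions which are coordinates at a general point of $E$, with $E=\{t=0\}$. We attach three integers to $E$:
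\begin{itemize}
\item $\Lambda_E$ is the least integer such that $t^{\Lambda_E}\Gamma$ is regular along $E$ in the frame $(t\partial_t,\partial_u)$;
\item $a_E=1+\ord_E\omega$;
\item $k_E\in\{0,1,2\}$ is the number of foliations $\F_\pm$ which leave $E$ invariant.
\end{itemize}
In that frame, the determinant of $t^{\Lambda_E}\Gamma$ has order $2(\Lambda_E-a_E)$. As an ordinary tensor, $\Gamma$ has order $2-k_E-\Lambda_E$. Since $Lf$ is the divergence of $\Gamma(f,\cdot)$ with respect to $\omega$,
$$L(t^mh+\cdots)=t^{m-\Lambda_E}L_mh+\cdots,\qquad h\in\C(E),$$
where $L_m$ is a differential operator of order at most $2$ on $E$, non zero for large $|m|$.

Let $B_m$ be the space of the coefficients $h$ of the elements $t^mh+\cdots$ of $\A$. Some quotient of two elements of $\A$ is non constant on $E$, and some element of $\A$ has non zero order. Taking products, we see that $\dim B_m$ takes arbitrarily large values: as $m\to-\infty$ if $E$ is infinite, and as $m\to+\infty$ if $E$ is finite.

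\begin{lemma}\label{Lambda}
We have $\Lambda_E\ge\max(0,a_E)$, and $\Lambda_E\ge1$ if $E$ is finite. Moreover $\ord_E\kappa\ge-\Lambda_E$.
\end{lemma}

\begin{pf}
The determinant gives $\Lambda_E\ge a_E$. If $\Lambda_E<0$, then $L$ increases all orders and has no non zero eigenvalue. If $E$ is finite and $\Lambda_E=0$, the ideal of $E$ in $\A$ is $L$-stable, against Lemma~\ref{basic}.

Near a general point of $E$, there is an orthonormal frame $\epsilon_1=t^{-\Lambda_E/2}Y_1$, $\epsilon_2=t^{\Lambda_E/2-a_E}Y_2$, where $(Y_1,Y_2)$ is a basis of the holomorphic vector fields tangent to $E$. Then $[\epsilon_1,\epsilon_2]=c_1\epsilon_1+c_2\epsilon_2$ with $t^{\Lambda_E/2}c_i$ holomorphic, and $\kappa=\epsilon_1c_2-\epsilon_2c_1-c_1^2-c_2^2$.
\end{pf}

\paragraph{At a point of a curve.}
A \emph{flag} $(E,P)$ is a component $E$ of $D$ with a point $P\in E$. Choose coordinates at $P$ with $E=\{x=0\}$ and $D\subset\{xy=0\}$. Let $\nu(f)=(m_1,m_2)$ be the lexicographically least exponent of $f$ in $\C((y))((x))$. The leading term of $\xi_\pm$ is a monomial of exponent $e_\pm$ times a non zero field $\lambda_1x\partial_x+\lambda_2y\partial_y$. We set
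$$\ell_\pm(m)=\lambda_1m_1+\lambda_2m_2,\qquad e=e_++e_-=(-\Lambda_E,e_2).$$
Let $\alpha$ be the exponent of $\omega$ relative to $\frac{dx}x\wedge\frac{dy}y$. If $\nu(f)=m$, then $\nu(Lf)=m+e$ as soon as $q(m)\ne0$, where
$$2q(m)=\ell_+(m)\,\ell_-(m+e+\alpha)+\ell_-(m)\,\ell_+(m+e+\alpha).$$
If $\ell_+$ and $\ell_-$ are independent, then $\alpha=-e$ because $\omega(\xi_+,\xi_-)$ is constant, and $q=\ell_+\ell_-$. If both are proportional to a form $\ell$, then $q$ is proportional to $\ell(\ell-\beta)$, with $\beta=-\ell(e+\alpha)$.

Near $P$, the tensor $\Gamma$ is a monomial times the product of two local generators of the foliations. Our assumptions on $D$ therefore give the following facts.
\begin{enumerate}
\item[(i)] Neither $\ell_+$ nor $\ell_-$ is proportional to $m_2+sm_1$ with $s$ a positive rational number.
\item[(ii)] At a corner $E\cap E'$, we have $e=-(\Lambda_E,\Lambda_{E'})$, and the two flags have the same $q$.
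\item[(iii)] At all points, $e_2\le0$. At a general point, $e_2=-k_E$.
\end{enumerate}

The semigroup $S=\nu(\A\setminus\{0\})$ generates the lattice $\nu(K^*)$, which contains $e$ and has index at most $2$ in $\Z^2$. When the index is $2$, this lattice does not contain $\alpha$. To see this, take $f_1,f_2\in K$ with independent exponents and write $\omega=J\,d\log f_1\wedge d\log f_2$. Then $K'=K(J)$, $J^2\in K$ and $\nu(J)=\alpha$. If $\alpha$ were in $\nu(K^*)$, the valuation $\nu$ of $K$ would split in $K'$, and the index would be $1$.

\begin{lemma}\label{cone}
Let $C$ be the closed convex cone spanned by $S$.
\begin{enumerate}
\item If $e\ne0$, then $e\notin C$.
\item Let $\ell$ be a real linear form, non negative on $C$ and vanishing on a ray $C_0\subset C$, with $\ell(e)<0$. Then $\ell$ is proportional to $\ell_+$ or to $\ell_-$, and may be scaled to have coprime integer coefficients. With this scaling, $j=-\ell(e)$ is $1$ or $2$. If $j=2$, then $q$ is proportional to $\ell(\ell-\beta)$ with $\beta$ odd.
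\item In the same situation $S$ contains a non zero point of $C_0$, except perhaps when $j=1$ and $q$ is proportional to $\ell(\ell-\beta)$ with $\beta\ge1$.
\end{enumerate}
\end{lemma}

\begin{pf}
For $m\in S$, the points $m,m+e,m+2e,\dots$ stay in $S$ up to the first zero of $q$. This zero exists, because the $L^kf$ span a finite dimensional space. We call it the \emph{end} of $m$.

Suppose that $\ell_+(m)\ell_-(m)\ne0$. The ends of the large multiples of $m$ show that, for one of the two signs, $\ell_\pm(e)\ne0$ and $\ell_\pm(m)/\ell_\pm(e)\in(-\infty,0]$. This closed condition then holds on all of $C$, and it fails at $e$. This is item 1.

For item 2, set $j=-\ell(e)$. The end of $m$ is reached in at most $\ell(m)/j$ steps. So if $m$ is large and makes a small angle with $C_0$, the same is true of its end. There, a factor of $q$ can vanish only if its linear part is proportional to $\ell$. Hence such a factor exists, and $\ell$ takes at the end the value $0$ or $\beta$. The second value is possible only if $q$ is proportional to $\ell(\ell-\beta)$.

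Apply this to $m'+nm$, with $m'\in S$ arbitrary and $n$ large. We find that $\ell(m)$ has order at most $2$ in $\R/j\Z$, and then that the image of $\ell(S)$ is a subgroup contained in $\{0,\beta\}$. So $\ell$ is rational, and we scale it. If $\ell(S)$ generates $\Z$, then either $j=1$, or $j=2$ and $\beta$ is odd. Otherwise $\nu(K^*)=\ell^{-1}(2\Z)\cap\Z^2$, so $j$ is even and $\ell(\alpha)$ is odd. Then $\alpha\ne-e$, and $q$ is proportional to $\ell(\ell-\beta)$ with $\beta$ odd. The class of $\beta$ cannot occur, so $\ell(S)\subset j\Z$ and $j=2$.

For item 3, take the end of a point $m$ as above with $\ell(m)$ even.
\end{pf}

For a flag with $E$ infinite, and $f\in\A$ with a pole along $E$, the \emph{slope} of $f$ is $s_P(f)=m_2/|m_1|$. Let $\underline s_P$ and $\overline s_P$ be the infimum and the supremum of these slopes. When $\underline s_P$ is finite, the form $m_2+\underline s_Pm_1$ vanishes on a ray of $C$, and by convexity it is non negative on $C$.

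\begin{lemma}\label{finite}
Let $E$ be a finite component of $D$ which meets an infinite one. Then $\Gamma$ has neither a zero nor a pole along $E$, $\Lambda_E\le2$, and $\ord_E\omega\in\{0,-2,-4,\dots\}$.
\end{lemma}

\begin{pf}
We first show that $\A$ is not constant on $E$. Let $P\in E\cap E'$, with $E'$ infinite, and consider the flag $(E',P)$. Here $\underline s_P\ge0$, and Lemma~\ref{cone} applies to $\ell=m_2+\underline s_Pm_1$ since $\Lambda_E\ge1$. By (i), $\underline s_P=0$. If $S$ contains a point $(m_1,0)$ with $m_1<0$, we are done. Otherwise $\Lambda_E=1$ and $q$ is proportional to $m_2(m_2-\beta)$, with $\beta\ge1$. By (ii), the operators $L_m:B_m\to B_{m-1}$ of the curve $E$ are then injective for $m\ne0,\beta$. Moreover $L_\beta$ is not the zero operator, since the ideal $\{\ord_E\ge\beta\}$ is not $L$-stable. So $\dim B_m\le\dim B_0+2$ for all $m$, and $B_0$ has infinite dimension.

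At a general point of $E$, the cone $C$ therefore contains $(0,1)$. Lemma~\ref{cone} applies to $\ell=m_1$, with $j=\Lambda_E$ and $\beta=\Lambda_E-a_E$. The form $\ell_\pm$ is proportional to $m_1$ exactly when $E$ is not invariant by $\F_\pm$. If $j=2$, then $k_E=0$ and $a_E$ is odd, with $a_E\le2$. If $j=1$ and $k_E=1$, then $a_E=1$. If $j=1$ and $k_E=0$, then $t\Gamma$ degenerates on $E$, so $\beta\ge1$. In this case $L_m$ is the multiplication by $m(m-\beta)$ times a function, so $L_\beta=0$, which is excluded as above.
\end{pf}

\section{Curves at infinity}\label{s5}

An infinite curve is \emph{good} if $\Lambda_E=0$, and \emph{bad} otherwise. Thus $L$ increases the order of the poles only along the bad ones. The next statement replaces the assumption that $L$ preserves a degree.

\begin{proposition}\label{contract}
After some blow-ups of corners, the intersection matrix of the bad curves is negative definite.
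\end{proposition}

We need some preparation. Let $E$ be bad and $P\in E$. By Lemma~\ref{cone}, the slope $e_2/\Lambda_E$ of $e$ is either less than $\underline s_P$ or greater than $\overline s_P$. We call $P$ a \emph{low} or a \emph{high} point of $E$ accordingly. At a low point, item 2 of that lemma applies to $m_2+\underline s_Pm_1$. It gives $\underline s_P\le0$ by (i), and also
\begin{equation}\label{gap}
\Lambda_E\,\underline s_P-e_2\le1\quad\text{if $\ell_+$ and $\ell_-$ are independent.}
\end{equation}
If $P$ lies on no other infinite curve, then $\underline s_P\ge0\ge e_2$. Such a point is therefore low, with $\underline s_P=0$ and $e_2<0$. In particular $k_E\ge1$.

\begin{lemma}\label{order}
After some blow-ups of corners, the infinite curves may be ordered, the bad ones first, so that a corner between a bad curve $E$ and an infinite curve $E'$ is high for $E$ exactly when $E$ precedes $E'$.
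\end{lemma}

\begin{pf}
At such a corner $\underline s_P\le0$, whether it is low or high. So for all non negative weights on $(x,y)$, not both zero, some element of $\A$ contains a monomial of negative weight. By compactness, a generic real combination $f$ of finitely many elements does so for all weights and all these corners, and has a pole along every infinite curve. Blow up corners according to the Newton polygons of $f$, until $f$ is a unit times a monomial at each corner above them. Then $f$ still has a pole, of order $h_E$ say, along every infinite curve $E$. At a corner its slope is $-h_{E'}/h_E$, while that of $e$ is $-\Lambda_{E'}/\Lambda_E$. It remains to order the curves by decreasing values of $\Lambda_E/h_E$.
\end{pf}

\begin{lemma}\label{RR}
If a bad curve has a high point, then for every $\varepsilon>0$ some $f\in\A$ satisfies $\sum_{P\ \mathrm{low}}(s_P(f)-\underline s_P)<\varepsilon$.
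\end{lemma}

\begin{pf}
The restrictions to $E$ of the elements of $K$ form the function field of a smooth curve $E_0$. Two points in a fibre of $E\to E_0$ induce equivalent valuations on $K$, so they are both low or both high.

Choose $m<0$ and a finite dimensional space $U\subset B_m$ whose ratios generate $\C(E_0)$. Its generic element has $s_P=\underline s_P$ at all but finitely many points. Replacing $U$ by a power, and adding powers of finitely many other elements, we may assume that its generic element satisfies the required inequality. The moving part of $U$ is a birational linear system on $E_0$, so its powers $U^n$ have bounded codimension in the corresponding complete systems. Hence $U^n$ contains an element whose moving zeros, apart from a bounded number of them, are at the image of the high point. For large $n$, this element is suitable.
\end{pf}

We shall contract the bad curves one at a time, in the order of Lemma~\ref{order}. The induction hypothesis is that each point $P$ of a remaining bad curve $E$ either is an untouched corner with a remaining infinite curve, or has the following property.
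\begin{quote}
$(*)$ No other infinite curve passes through $P$. Near $P$, the surface is the quotient of a chart of $\C^2$ by a cyclic group of order $n_P$, acting freely off the origin. In this chart $E=\{x=0\}$ and $e_2<0$.
\end{quote}
This holds on $X$ with $n_P=1$. Let $E$ be the first remaining bad curve, and write $\Lambda=\Lambda_E$ and $k=k_E$. Its remaining corners with infinite curves are its high points, where we set $n_P=1$. Its low points satisfy $(*)$.

We now compute exponents in these charts. This replaces all the slopes $s$ at $P$, including that of $e$, by $n_P(s+c)$ for some constant $c$. In a chart $(*)$, the elements of $\A$ have poles only along $x=0$, so $\underline s_P\ge0$. By Lemma~\ref{finite}, $\Gamma$ is a power of $x$ times the product of two holomorphic generators of the foliations. Each generator contributes at least $-1$ to $e_2$. Equality holds exactly when the foliation is regular and has $E$ as a leaf, and its form is then $m_2$. As $e_2<0$, we obtain:
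\begin{quote}
$(**)$ In the chart, one foliation is regular, with leaf $E$ and form $m_2$. The other one contributes $-1$ or $0$ to $e_2$.
\end{quote}

\begin{lemma}\label{sink}
The curve $E$ has a high point.
\end{lemma}

\begin{pf}
Suppose that all its points are low, and write $\deg=-\ord_E$. We shall construct almost harmonic functions, and from them compact leaves close to $E$.

\emph{Step 1. For every $N\geq1$, some $f\in\A$ satisfies $\deg f\ge N$ and $\deg Lf\le\deg f-N$.}
Assume that this fails for some $N$. Let $W\subset\A$ be a finite dimensional $L$-stable space of functions with mean zero, so that $L$ is bijective on $W$. Let $W_n=\{f\in W:\deg f\le n\}$, with $n$ large. Then $L^{-1}W_n\subset W_{n+N}$. An element of $L^{-1}W_n$ of degree $i>n-\Lambda$ has its leading coefficient in the kernel of $L_{-i}$, which has dimension at most $2$. Hence
$$\dim W_n=\dim L^{-1}W_n\le\dim W_{n-\Lambda}+2(N+\Lambda).$$
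Since $W$ is arbitrary and $\Lambda\geq1$, this bounds $\dim B_{-n}$ for all large $n$, a contradiction.

\emph{Step 2. One of the foliations leaves $E$ invariant, with a finite holonomy group.}
For $f$ as in Step 1, write $df=\eta_++\eta_-$ with $\eta_\pm(\xi_\pm)=0$. On $M'$ this is the decomposition of $df$ into types, so $d\eta_\pm$ is a constant multiple of $(Lf)\,\omega$. One of the two forms has an expansion
$$\sum_{m\ge-n}t^m\Big(p_m\frac{dt}t+r_m\,du\Big),\qquad p_m,r_m\in\C(E),$$
with a non zero first term and $n\ge\deg f$. We may assume that it is $\eta_+$, for infinitely many $N$. Set $N'=N-|a_E|$. The terms with $m<-n+N'$ are closed, and have $m<0$. Therefore
$$\eta_+=d\zeta+O(t^{-n+N'}),\qquad \zeta=\sum_{m<-n+N'}\frac{p_m}m\,t^m,\qquad p_{-n}\ne0.$$
So $E$ is invariant by $\F_+$, and each holonomy germ $h$ of $E$ satisfies $\zeta\circ h=\zeta\,(1+O(t^{N'}))$. This gives $h'(0)^n=1$, and $h(t)=t+O(t^{N'+1})$ if $h'(0)=1$. As $N'$ is arbitrarily large, $h\mapsto h'(0)$ embeds the holonomy group into a finite group.

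\emph{Step 3. In the charts $(*)$, each singular point of $\F_+$ on $E$ is linearizable, with a positive rational ratio of eigenvalues.}
At such a point, $(**)$ shows that $\ell_-=m_2$ and that the coefficients $\lambda_1,\lambda_2$ of $\ell_+$ are the eigenvalues. Let $\zeta_0$ and $f_0$ be the leading terms of $\zeta$ and $f$ along $E$. The form $\ell_+$ vanishes at $\nu(\zeta_0)$. So $\lambda_2\ne0$, and $\lambda_1/\lambda_2$ is the slope of $\zeta_0$, a rational number.

Suppose that it is negative. Then $\ell_+$ and $\ell_-$ are independent, so the leading term of $\Gamma$ along $E$ is non degenerate, and $n=\deg f$. The difference $f_0-\zeta_0$ is killed by the leading term of $\xi_-$, so it is zero or has slope $0$. Then $f$ has a negative slope, which is impossible.

Thus $\lambda_1/\lambda_2\ge0$. The strong separatrix of a saddle-node, and the separatrix of a non linearizable resonant node, have a holonomy of infinite order (see~\cite[Chapter 1]{Br}). Both are excluded by Step 2, and the claim follows from the Poincar\'e--Dulac theorem.

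\emph{Step 4. Conclusion.}
Remove from $E$ small discs around the singular points of the surface and of $\F_+$. Since the holonomy is finite, the nearby leaves are finite covers of the remaining part of $E$. In suitable coordinates in the charts, their boundary circles bound discs $x=c$ or $x^a=cy^b$, with $a,b>0$ and $c$ small. So $\F_+$ has infinitely many compact invariant curves close to $E$, hence disjoint from $M'$.

By Jouanolou's theorem~\cite{Jo}, a foliation of a projective surface with infinitely many invariant algebraic curves has a rational first integral. We may take it with values in a smooth compact curve, and with irreducible general fibres. Its restriction to $M'$ is holomorphic or antiholomorphic, and non constant, hence onto. So all but finitely many invariant curves meet $M'$. This is a contradiction.
\end{pf}

\begin{pf}(Of Proposition~\ref{contract}.)
We complete the induction step. Let $\gamma$ be the genus of $E$. Let $d_P$ be the order in $y$ of the coefficient of $x^{-\Lambda}(x\partial_x)^{2-k}\partial_y^k$ in $\Gamma$. We have $\iota_P=d_P-k-e_2\ge0$ at all points, and $d_P\ge0$ at the low ones. This coefficient is a meromorphic section of $T_E^{k}\otimes N_E^{\Lambda}$, where $T_E$ and $N_E$ are the orbifold tangent and normal bundles. Likewise, the leading coefficient of a function with a pole of order $n$ is a section of $N_E^n$. Taking degrees, we get
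\begin{equation}\label{degree}
\sum_P\frac{s_P(f)}{n_P}=E^2,\qquad
\sum_P\frac{d_P}{n_P}=\Lambda E^2+k\Big(2-2\gamma-\sum_P\big(1-\frac1{n_P}\big)\Big).
\end{equation}
By Lemma~\ref{sink}, the number $h$ of high points is at least one. Lemma~\ref{RR} and the first identity give
\begin{equation}\label{ineq}
\Lambda E^2<\sum_{P\ \mathrm{high}}e_2+\Lambda\sum_{P\ \mathrm{low}}\frac{\underline s_P}{n_P}.
\end{equation}
With the second identity, this becomes
\begin{equation}\label{T}
\sum_{P\ \mathrm{high}}\iota_P+\sum_{P\ \mathrm{low}}\theta_P<k(2-2\gamma-h),\qquad
\theta_P=k+\frac{d_P-k-\Lambda\underline s_P}{n_P}.
\end{equation}

Let $P$ be low. If $\underline s_P=0$, then $\theta_P\ge k(1-1/n_P)$. If $\underline s_P>0$, then Lemma~\ref{cone} and $(**)$ show that the two forms $\ell_\pm$ are $m_2$ and $m_2+\underline s_Pm_1$, up to scalars. In this case $k=2$ and $d_P=1$. Inequality~\eqref{gap} reads $(\Lambda\underline s_P-e_2)/n_P\le1$ in the chart, so $\theta_P\ge1$.

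Therefore~\eqref{T} forces $\gamma=0$ and $h=1$, and at most one low point $P_0$ has $n_{P_0}>1$ or $\underline s_{P_0}>0$. Let $E'$ be the other infinite curve through the high point. We claim that
\begin{equation}\label{neg}
\Lambda E^2<-\Lambda_{E'}.
\end{equation}
If all the low points have $\underline s_P=0$, this is~\eqref{ineq}. Otherwise~\eqref{T} shows that $\iota_P=0$ at the high point, and that $d_P=0$ at the low points other than $P_0$. Then~\eqref{degree} gives $\Lambda E^2=-\Lambda_{E'}-1/n_{P_0}$.

So $E^2<0$. Resolving $P_0$, we obtain a negative definite chain of smooth rational curves, which $E'$ meets transversally at one end. Such a chain contracts to a cyclic quotient point, possibly smooth, at which $E'$ is the image of a coordinate axis (see~\cite[Section 4.1]{KM}). The pull-back of $E'$ under the contraction of $E$ is $E'+cE$, with $c=-1/E^2$. So the slopes $s$ on $E'$ at this point become $n(s+c)$, where $n$ is the order of the new group. The new value of $e_2$ is $n(-\Lambda+c\Lambda_{E'})$, which is negative by~\eqref{neg}. Thus $(*)$ is preserved. All the bad curves can be contracted in turn, which proves the proposition.
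\end{pf}

\section{The curvature}\label{s6}

Let $H$ be the polar divisor of a generic real element of a large finite dimensional subspace of $\A$. It moves in a linear system without fixed component, which defines a generically finite map. So $H$ is nef and $H^2>0$. Its support, which is the union of the infinite curves, is therefore connected.

Let $\B$ be the set of the bad curves and of the components of $D$ which are disjoint from $H$. By Proposition~\ref{contract} and the Hodge index theorem, $\B$ is negative definite. By Lemmas~\ref{Lambda} and~\ref{finite}, a curve outside $\B$ is of one of three kinds:
\begin{enumerate}
\item a good curve, along which $\omega$ has a pole and $\kappa$ has none;
\item a finite curve along which $\Gamma$ is regular and non degenerate;
\item a finite curve along which $\omega$ has a pole of order at least $2$, and $\kappa$ has at most a double pole.
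\end{enumerate}
We refer to~\cite{BHPV} for the standard facts on surfaces used below.

\begin{proposition}\label{constant}
The curvature $\kappa$ is constant.
\end{proposition}

\begin{pf}
Suppose that it is not. Blow up the indeterminacy points of $\kappa$, which lie on $D$, and add the new curves to $\B$. Then contract successively the $(-1)$-curves of $\B$ which lie in fibres of $\kappa$, together with their conjugates. We obtain a smooth real surface, still called $X$, on which $\kappa$ is a morphism to $\mathbb P^1$. The set $\B$ is still negative definite, and we define $H$ on this surface as above. A fibre is not negative definite, so $\kappa$ has a pole along some curve $Z\notin\B$, necessarily of the third kind.

Consider the divisor
$$R=-\operatorname{div}\omega-\kappa^*(\infty).$$
Its coefficients are non negative outside $\B$, and positive on the good curves. For $E\in\B$ we have $K_X\cdot E\ge-1$, with equality only for a $(-1)$-curve, on which $\kappa$ is not constant. Hence $R\cdot E\le0$. As $\B$ is negative definite, $R$ is effective, and every curve of $\B$ which meets its support belongs to its support. The support of $H$ is connected and is not contained in $\B$. So it is contained in the support of $R$.

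Let $\Phi$ be a connected component of a general fibre of $\kappa$, and let $n$ be the number of such components. Since $H\cdot\Phi>0$, we have $-K_X\cdot\Phi=R\cdot\Phi>0$. So $\Phi$ is a rational curve and $R\cdot\Phi=2$. Take $\Phi$ through a general point of $M'$. Its real locus is a circle contained in $M'$, so $R$ meets $\Phi$ at two distinct conjugate points. Write $R=G+R_v$, where $R_v$ is the part contained in fibres. Then $G$ is reduced, and it is either irreducible or the sum of two conjugate sections. The adjunction formula gives
\begin{equation}\label{adj}
\chi(\cO_G)=n+\tfrac12R_v\cdot G.
\end{equation}
The maximum and the minimum of $\kappa$ on $M'$ are critical values. So at least two fibres over finite values are reducible.

\emph{First case: $G$ is connected.} Then~\eqref{adj} gives $n=1$ and $R_v\cdot G=0$. It follows that $\chi(\cO_{R_v})=\frac12R_v\cdot G=0$. A divisor contained in the fibres of a ruling has $H^1(\cO_{R_v})=0$, so $R_v=0$. The real divisor $H$ is then a multiple of $G$, and
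$$K_X^2=(G+\Phi)^2=G^2+4>4.$$
On the other hand, $8-K_X^2$ is the sum, over all fibres, of the number of components minus one. Since $R_v=0$, the curve $Z$ is a multiple component of the fibre over $\infty$, and this fibre has at least three components. With the two other reducible fibres, we get $K_X^2\le4$, a contradiction.

\emph{Second case: $G$ consists of two disjoint sections $G_1,G_2$.} The support of $H$ is connected and contains both, so $R_v\cdot G_i\ge1$. By~\eqref{adj}, $n=1$ and $R_v\cdot G_i=1$. Write $K'=\C(\kappa,y)$, where $y$ has its zero on $G_1$ and its pole on $G_2$. Then
$$\A\subset\C(\kappa)[y,y^{-1}],\qquad\omega=\varpi\wedge\frac{dy}y,$$
where $\varpi$ is a rational $1$-form in $\kappa$. Up to sign it is the residue of $\omega$ along $G_1$, so it has no zero and its polar divisor has degree $2$.

Let $F$ be a component, of multiplicity $m_F$, of the fibre over $c\in\mathbb P^1$. Over the field of Puiseux series at $c$, the valuation $v_F=\ord_F/m_F$ extends to the Gauss valuation of a disc $\{\ord_c(y-y_0)\ge\rho\}$. Set $\delta_F=\rho-v_F(y)\ge0$. Then $v_F(y-y_1)\le v_F(y)+\delta_F$ for every Puiseux series $y_1$. Writing $\omega$ in a coordinate on this disc, we find
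\begin{equation}\label{disc}
a_F/m_F=1+\ord_c\varpi+\delta_F.
\end{equation}
For $F=Z$, the left side is at most $-1/2$. So $\varpi$ has a double pole at $\infty$ and no other pole, and $\delta_Z\le1/2$.

For finite $c$, we have $a_F\le1$ because $R$ is effective. So~\eqref{disc} gives $m_F=1$, $\delta_F=0$ and $a_F=1$. Thus $F$ is not a component of $R$, and is a finite curve. Moreover $v_F$ is monomial in $y$, so $F$ is determined within its fibre by the integer $v_F(y)$.

Choose a non zero $h\in\A$ which vanishes on $Z$, and set $f=h\bar h$. This real function has the same order along $G_1$ and $G_2$, so
$$f=\sum_{j=-p}^pf_j(\kappa)\,y^j,\qquad f_pf_{-p}\ne0.$$
For finite $c$, we have $\ord_cf_{\pm p}\pm p\,v_F(y)\ge0$ for each component $F$. Hence $\ord_c(f_pf_{-p})\ge0$, and $\ord_c(f_pf_{-p})\ge p$ when the fibre is reducible. At infinity, we factor $f$ into linear factors, first in $y$ and then in $1/y$. By~\eqref{disc}, $\delta_Z$ is the same for both variables. We obtain
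$$0<v_Z(f)\le\ord_\infty f_{\pm p}\pm p\,v_Z(y)+2p\,\delta_Z,$$
so that $\ord_\infty(f_pf_{-p})>-2p$. The orders of the rational function $f_pf_{-p}$ then have a positive sum, which is absurd.
\end{pf}

\begin{pf}(Of Theorem~\ref{B}.)
It remains to exclude $\kappa=-1$. This case is known~\cite{LMR,Re}. We include a short argument, in the spirit of Bernstein and Reznikov~\cite{BR}.

Each unit tangent vector $\tau$ of $M'$ gives a covering of $M'$ by the Poincar\'e disc. For $f\in\A$, let $f^\tau(z)=\sum c_k(\tau)z^k$ be the part of the Taylor series at $0$ of the lift of $f$ which does not involve $\bar z$. The map $f\mapsto f^\tau$ is multiplicative, and $k!\,c_k$ is the image of $f$ under the $k$-th power of the Maass raising operator. If $Lf=-\lambda f$ with $\lambda>0$ and $f\neq0$, the usual norm identity for this operator gives, for the normalized Liouville measure,
$$\int|c_k|^2\,d\tau=\frac{\|f\|_2^2}{k!^2}\prod_{j=0}^{k-1}\big(\lambda+j(j+1)\big)\sim\frac ck,\qquad c>0.$$
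So $I_\rho(f)=\int|f^\tau(\rho)|^2d\tau$ is equivalent to $c\log\frac1{1-\rho}$ as $\rho\to1$. It follows that $I_\rho(h)=O(\log\frac1{1-\rho})$ for every $h\in\A$. But $I_\rho(f^2)\ge I_\rho(f)^2$, so $f^2\notin\A$.
\end{pf}

\section{Summary}

The closed surfaces whose Laplace operator has finite products are the following.
$$
\begin{array}{|l|c|l|}
\hline \text{Surface}&\text{Curvature}&\text{Algebra }\A\\ \hline\hline
\text{round sphere}&+&\R[x,y,z]/(x^2+y^2+z^2-1)\\ \hline
\text{round projective plane}&+&\text{its even elements}\\ \hline
\text{flat torus}&0&\text{trigonometric polynomials}\\ \hline
\text{flat Klein bottle}&0&\text{those invariant under a glide reflection}\\ \hline
\end{array}
$$
In each case the algebra is finitely generated and the geodesic flow is not ergodic. So the three open problems of~\cite{GS} have a positive answer in dimension $2$.

\section{Further remarks}

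In dimension $d\ge3$, Theorem~\ref{A} places $\A$ inside a finitely generated algebra with the same field of fractions. We have not proved that $\A$ itself is finitely generated.

Nor have we removed the degree from the classification of plane domains with an arbitrary reversible measure. Step 2 of Lemma~\ref{sink} uses the fact that a harmonic function is locally the sum of a holomorphic and an antiholomorphic one, and a drift destroys this. The count in Step 1 remains valid with a drift. It is related to the degree problem in the Khavinson--Shapiro conjecture on polynomial solutions of the Dirichlet problem, whose planar case is treated in~\cite{SZ}.

\end{document}
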